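\documentclass{article}
\usepackage{amsmath,amssymb}

\def\n{\noindent}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\M{\mathbf{M}}
\def\GL{\mathbf{GL}}
\def\G{\Gamma}
\def\kbar{\overline{k}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\subs}[2]{\par\medskip\noindent #1. {\it #2}}
\newcommand{\stmt}[2]{\par\smallskip\noindent{\bf #1.} {\it #2}\par\smallskip}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\title{A counting proof of Serre's independence criterion
for $\ell$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{Introduction}

Let $k$ be a number field, with absolute Galois group $\G_k$, and let
$(\rho_\ell)$ be a family of $\ell$-adic representations of $\G_k$, for instance
those given by the torsion points of an abelian variety. Serre [Se 13] has shown
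that, if the dimensions are bounded and a mild ramification condition holds, then
after a finite extension of $k$ the image of
$$\rho=(\rho_\ell):\ \G_k\ \to\ \prod_\ell \rho_\ell(\G_k)$$
is the whole product.

The main difficulty is to prevent two of the $\rho_\ell$ from sharing a large
non-abelian simple quotient. Serre does this by identifying the simple groups
involved. Nori's theorem [No 87], the structure theory of algebraic groups over
finite fields and a theorem of Steinberg show that they are of Lie type; the
comparison of their orders ([Ar 55], [KLST 90]) then separates the
characteristics. The later treatments known to me ([GP 13], [Pe 16], [BGP 18],
[CT 19]), which deal with more general base fields, also rest on Nori's theory or
on the theorem of Larsen and Pink [LP 11].

The purpose of this note is to show that the simple groups need not be identified.
It is enough to count their elements of order divisible by $\ell$. For a
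non-abelian simple group of order divisible by a large prime $\ell$, the proportion
of such elements is

\smallskip
at least $(1-n^2/\ell)/n!$ \ if the group is a subquotient of $\GL_n(\F_p)$,
$p\neq\ell$;

at most $n^5/\ell$ \ if the group is a subquotient of $\GL_n(\F_\ell)$.
\smallskip

\n These bounds are incompatible. The first comes from a double count (\S4). The
second comes from differentiating a trace and applying Cartan's solvability
criterion (\S5). Together they replace all the group-theoretic results mentioned
above: no algebraic group, group of Lie type or classification occurs in the proof.
The deduction of the theorem (\S7) is also shortened, and no longer uses the
structure of $p$-adic Lie groups.

Three classical ingredients of [Se 13] remain: the Hermite--Minkowski theorem, class
field theory and Jordan's theorem. The way they are combined is Serre's. In
particular Lemmas 1\,a) and 2 below are his; their short proofs are included. For
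groups of Lie type, sharper forms of the two bounds are due to Isaacs, Kantor and
Spaltenstein [IKS 95] and to Guralnick and L\"ubeck [GL 01] respectively. I do not
use these results. What is added here is a direct proof of such bounds for arbitrary
linear groups, and their application to independence. The use in \S5 of the Lie
algebra spanned by logarithms of unipotent elements is borrowed from [No 87].

\sect{\S1. Statement of the theorem.}

Fix an algebraic closure $\kbar$ of $k$. All extensions of $k$ are taken inside
$\kbar$, and ramification always refers to finite places. For such a place $v$, write
$p_v$ for its residue characteristic and $I_v\subset\G_k$ for an inertia group above
$v$. A {\it subquotient} of a profinite group is a continuous quotient of a closed
subgroup.

Let $L$ be a set of primes. For $\ell\in L$, let $\rho_\ell$ be a continuous
homomorphism from $\G_k$ to a locally compact $\ell$-adic Lie group, and put
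$\rho=(\rho_\ell)_{\ell\in L}$. The $\rho_\ell$ are {\it independent over} an
extension $k'$ of $k$ if
$$\rho(\G_{k'})=\prod_{\ell\in L}\rho_\ell(\G_{k'}).$$
The hypotheses of [Se 13] are the following.

\smallskip
\n (B) {\it For some $n\geqslant1$, each $\rho_\ell(\G_k)$ is isomorphic to a
subquotient of $\GL_n(\Z_\ell)$.}

\smallskip
\n (ST) {\it There is a finite set $S$ of finite places of $k$ such that, whenever
$\ell\neq p_v$, the group $\rho_\ell(I_v)$ is trivial if $v\notin S$, and is
pro-$\ell$ if $v\in S$.}

\smallskip
\n (PST) {\it Condition} (ST) {\it holds over some finite extension of $k$.}

\stmt{Theorem 1 {\rm (Serre)}}{Under {\rm (B)} and {\rm (PST)}, the $\rho_\ell$ are
independent over some finite extension of $k$.}

The proof is in \S7. Throughout, $n$ is a fixed integer $\geqslant 1$.

\sect{\S2. A finite extension of $k$.}

We use two finiteness theorems for a number field $F$ (see [Ne 99], III.2 and VI.6).

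\smallskip
{\it Hermite--Minkowski.} There are only finitely many everywhere unramified
extensions of $F$ of given degree.

{\it Class field theory.} If $\Sigma$ is a finite set of finite places of $F$, the
largest abelian extension of $F$ which is unramified outside $\Sigma$ and at most
tamely ramified at $\Sigma$ is finite over $F$.
\smallskip

Say that a finite group satisfies (Jor$_d$) if it has an abelian normal subgroup of
index at most $d$.

\stmt{Lemma 1}{Let $d\geqslant1$ and let $S$ be a finite set of finite places of $k$.
There is a finite, everywhere unramified Galois extension $k^*/k$ such that:

{\rm a)} $k^*$ contains every finite, everywhere unramified Galois extension $M/k$
whose group satisfies {\rm (Jor$_d$)};

{\rm b)} for all but finitely many primes $\ell$, the field $k^*$ has no cyclic
extension of degree $\ell$ unramified outside the places above $S$.}

\pf Let $k_0$ be the compositum of the everywhere unramified extensions of $k$ of
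degree $\leqslant d$, and let $k^*$ be the largest everywhere unramified abelian
extension of $k_0$. Both are finite, Galois and unramified over $k$. A field $M$ as in
a) is abelian over a subfield of $k_0$, so $Mk_0\subset k^*$. If $\ell\neq p_v$ for all
$v\in S$, an extension as in b) is tamely ramified. It therefore lies in a fixed
finite extension of $k^*$, and this leaves finitely many $\ell$.

\sect{\S3. Subquotients of order prime to $\ell$.}

Jordan's theorem ([Jo 78]; see [CR 62, \S36]) provides an integer $d(n)$ such that
all finite subgroups of $\GL_n(\C)$ satisfy (Jor$_{d(n)}$).

\stmt{Lemma 2}{A finite subquotient $H$ of $\GL_n(\Z_\ell)$ of order prime to $\ell$
satisfies {\rm (Jor$_{d(n)}$)}.}

\pf Write $H=G/N$ with $G$ closed in $\GL_n(\Z_\ell)$, and let $P$ be a Sylow
pro-$\ell$ subgroup of $G$. It is open in $G$, since the kernel of reduction mod
$\ell$ is pro-$\ell$, and it is contained in $N$. By the Frattini argument, its
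normalizer $N_G(P)$ maps onto $H$. By the Schur--Zassenhaus theorem for profinite
groups [RZ 10, \S2.3], $N_G(P)=P\rtimes H_1$ for some finite group $H_1$, which also
maps onto $H$. The entries of the elements of $H_1$ generate a field which embeds in
$\C$. So $H_1$ satisfies (Jor$_{d(n)}$), and so does its quotient $H$.

\sect{\S4. Counting $\ell$-singular elements in characteristic $\neq\ell$.}

An element of a finite group $H$ is {\it $\ell$-singular} if its order is divisible by
$\ell$. Let $s_\ell(H)$ be the proportion of such elements. If $H$ is a quotient of a
finite group $G$, then $s_\ell(H)$ is also the proportion of $g\in G$ whose image
$\bar g\in H$ is $\ell$-singular.

\stmt{Theorem 2}{Let $p\neq\ell$ be primes, and let $H$ be a subquotient of
$\GL_n(\F_p)$ of order divisible by $\ell$. Then
$s_\ell(H)\geqslant(1-n^2/\ell)/n!$.}

\pf Write $H$ as a quotient of $G\subset\GL_n(\F_p)$; we work over
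$\overline{\F}_p$. Choose $x\in G$ of $\ell$-power order with $\bar x\neq1$. Since
$p\neq\ell$, it is diagonalizable. We count in two ways the set $\Omega$ of pairs
$(x',g)\in G\times G$ such that
$$x' \text{ is conjugate to } x \text{ in } G,\qquad
x' \text{ is a polynomial in } g,\qquad \bar g \text{ is $\ell$-singular}.$$

Fix $g$, and a basis adapted to its generalized eigenspaces. A diagonalizable
polynomial in $g$ is scalar on each of these spaces. So $x'$ is diagonal in this basis,
and its entries are a permutation of the eigenvalues of $x$. Hence
$$|\Omega|\leqslant n!\,s_\ell(H)\,|G|.$$

Now let $C$ be the centralizer of $x$ in $G$, and let $h\in C$. By triangularizing $h$
on each eigenspace of $x$, we get a basis in which $x$ is diagonal, with entries
$\alpha_i$, and $h$ is triangular, with diagonal entries $\beta_i$. From the coset
$h\langle x\rangle$, discard the elements $hx^t$ for which

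\smallskip
(i) the order of $\bar h\bar x^t$ is prime to $\ell$, or

(ii) $\beta_i\alpha_i^t=\beta_j\alpha_j^t$ for some $i<j$ with $\alpha_i\neq\alpha_j$.
\smallskip

\n If (i) holds for $t$ and $t'$, then $\bar x^{t-t'}$ has order prime to $\ell$,
because $h$ and $x$ commute; so $t\equiv t'\pmod\ell$. If (ii) holds for $t$ and $t'$
with the same $(i,j)$, then again $t\equiv t'\pmod \ell$, because
$\alpha_i/\alpha_j\neq1$ has $\ell$-power order. We have thus discarded at most
$1+\binom n2\leqslant n^2$ classes of exponents mod $\ell$, that is, a proportion at
most $n^2/\ell$ of the coset.

If $g=hx^t$ is not discarded, then $\bar g$ is $\ell$-singular, and the restrictions of
$g$ to the various eigenspaces of $x$ have pairwise coprime characteristic
polynomials. By the Chinese remainder theorem $x$ is a polynomial in $g$, so
$(x,g)\in\Omega$. This gives at least $(1-n^2/\ell)|C|$ pairs with $x'=x$. As $\Omega$
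is stable under conjugation and $x$ has $(G:C)$ conjugates,
$$|\Omega|\geqslant(1-n^2/\ell)\,|G|.$$
The theorem follows from the two inequalities.

\sect{\S5. Counting $\ell$-singular elements in characteristic $\ell$.}

\subs{5.1}{Differentiating a trace.}

\stmt{Lemma 3}{Let $\ell>n$, and let $g(t)\in\M_n(\F_\ell[t])$ have entries of degree
$\leqslant n$, with derivative $g'(t)$. For all $a\in\F_\ell$, with at most $n^3$
exceptions, we have
$$\Tr\big(z\,g'(a)\big)=0\quad\text{for every nilpotent } z\in\F_\ell[g(a)].$$}

\pf Let $f\in\F_\ell[t][X]$ be the product of the distinct monic irreducible factors of
$\chi=\det(X-g(t))$. Since $\deg_X f\leqslant n<\ell$, it is separable over $\F_\ell(t)$,
so its discriminant $\Delta\in\F_\ell[t]$ is nonzero. Extend the valuation $-\deg$ to
an algebraic closure of $\F_\ell(t)$. The eigenvalues of $g(t)$ then have degree
$\leqslant n$, and $\pm\Delta$ is a product of at most $n^2$ differences of eigenvalues.
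Hence $\deg\Delta\leqslant n^3$.

Suppose that $\Delta(a)\neq0$. By Hensel's lemma $f$ splits into linear factors over
$\overline{\F}_\ell[[t-a]]$, and therefore so does $\chi$, say
$\chi=\prod_{i=1}^n(X-\lambda_i(t))$. For $1\leqslant j\leqslant n$, differentiate the
identity $\Tr g(t)^j=\sum_i\lambda_i(t)^j$ at $t=a$ and divide by $j$. This gives
$$\Tr\big(R(g(a))\,g'(a)\big)=\sum_i R(\lambda_i(a))\,\lambda_i'(a)$$
for $R=X^{j-1}$, hence for every polynomial $R$ of degree $<n$. By Cayley--Hamilton,
$z=R(g(a))$ for such an $R$. The $R(\lambda_i(a))$ are the eigenvalues of $z$, so they
vanish if $z$ is nilpotent.

\subs{5.2}{Cartan's criterion modulo $\ell$.}

\stmt{Lemma 4}{There is an integer $c_0(n)\geqslant2n$ with the following property.
Let $\ell>c_0(n)$, and let $\mathfrak a$ be a Lie subalgebra of $\M_n(\F_\ell)$, spanned
by nilpotent matrices, such that $\Tr(xy)=0$ for all $x,y\in\mathfrak a$. Then every
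product of $n$ elements of $\mathfrak a$ is zero.}

\pf Consider the following equations in $n^2$ matrices $x_i$ of size $n$ and scalars
$c_{ijm}$:
$$x_i^n=0,\qquad \Tr(x_ix_j)=0,\qquad [x_i,x_j]=\sum_m c_{ijm}x_m .$$
They define an ideal $J$, depending only on $n$, in a polynomial ring over $\Z$.

For a solution over $\C$, the $x_i$ span a Lie algebra of matrices with zero trace
form. Such an algebra is solvable by Cartan's criterion, hence triangular in some
basis by Lie's theorem [Hu 72, \S\S4.3, 4.1]. The nilpotent matrices $x_i$ are then
strictly triangular, and all products $x_{i_1}\cdots x_{i_n}$ vanish.

By the Nullstellensatz, there are thus integers $N,e\geqslant1$ such that
$N\varphi^e\in J$ for each of the finitely many entries $\varphi$ of these products. So
the products also vanish for every solution over $\F_\ell$ when $\ell>N$. Take
$c_0(n)=\max(N,2n)$, and apply this to $n^2$ nilpotent matrices spanning $\mathfrak a$.

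\subs{5.3}{The upper bound.}

\stmt{Theorem 3}{Let $\ell>c_0(n)$, and let $H$ be a subquotient of $\GL_n(\F_\ell)$
with no nontrivial normal $\ell$-subgroup. Then $s_\ell(H)\leqslant n^5/\ell$.}

\pf Write $H$ as a quotient of $G\subset\GL_n(\F_\ell)$. The elements of $G$ of
$\ell$-power order are the unipotent ones. As $\ell>n$, the series $\exp$ and $\log$,
truncated in degrees $<n$, are inverse bijections between nilpotent and unipotent
matrices. They commute with conjugation, and $\exp(ay)=(\exp y)^a$ for $a\in\Z$. Put
$$U=\{\log u:\ u\in G \text{ unipotent}\},\qquad
U_0=\{x\in U:\ \Tr(xy)=0 \text{ for all } y\in U\}.$$
For $g\in G$, let $g_u$ be the $\ell$-primary component of $g$, and let
$\nu(g)=\log g_u\in U$. Since $g_u$ is a power of $g$, the matrix $\nu(g)$ is a
nilpotent element of $\F_\ell[g]$.

\smallskip
a) {\it If $\bar g$ is $\ell$-singular, then $\nu(g)\notin U_0$.}

The set $U_0$ and its linear span $\mathfrak a$ are stable under conjugation by $G$. For
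$x,y\in U_0$, the polynomial $\exp(tx)\,y\,\exp(-tx)$ has degree $<2n<\ell$ in $t$, and
takes values in $\mathfrak a$ for all $t\in\F_\ell$. So its coefficients lie in
$\mathfrak a$; in particular $[x,y]\in\mathfrak a$. Thus $\mathfrak a$ is a Lie algebra,
and Lemma 4 applies to it.

Every element of the group generated by $\exp(U_0)$ has the form $1+w$, where $w$ is a
linear combination of nonempty products of elements of $\mathfrak a$; hence $w^n=0$.
This group is therefore an $\ell$-group. It is normal in $G$, so its image in $H$ is
trivial. If $\nu(g)\in U_0$, it follows that $g_u$ has trivial image in $H$, and $\bar g$
has order prime to $\ell$.

\smallskip
b) {\it For $y\in U$, $y\neq0$, the proportion of $g\in G$ with $\Tr(\nu(g)y)\neq0$ is at
most $n^3/\ell$.}

The group $\langle\exp y\rangle$ has order $\ell$. Each of its left cosets in $G$
consists of the values $g(a)$, $a\in\F_\ell$, of a polynomial $g(t)=h\exp(ty)$ with
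$h\in G$. We have $g'(t)=g(t)y$. Lemma 3, applied to $z=\nu(g(a))\,g(a)^{-1}$, gives
$\Tr(\nu(g(a))\,y)=0$ for all but at most $n^3$ of the $\ell$ elements of the coset.

\smallskip
Now choose a basis $y_1,\dots,y_r\in U$ of the span of $U$; we have $r\leqslant n^2$. If
$\bar g$ is $\ell$-singular, then $\Tr(\nu(g)y_i)\neq0$ for some $i$, by a). By b), the
proportion of such $g$ is at most $r\,n^3/\ell\leqslant n^5/\ell$.

\sect{\S6. Simple groups occurring in two characteristics.}

Put $c(n)=\max\big(c_0(n),\ n^2+n^5\,n!\big)$.

\stmt{Theorem 4}{Let $\ell>c(n)$ and $p\neq\ell$ be primes. A non-abelian finite simple
group $H$ which is a subquotient of both $\GL_n(\Z_\ell)$ and $\GL_n(\Z_p)$ has order
prime to $\ell$.}

\pf For $q\in\{\ell,p\}$, the kernel of $\GL_n(\Z_q)\to\GL_n(\F_q)$ is pro-$q$, and $H$
has no nontrivial normal $q$-subgroup. So $H$ is a subquotient of $\GL_n(\F_q)$. If
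$\ell$ divided $|H|$, Theorems 2 and 3 would give
$$(1-n^2/\ell)/n!\ \leqslant\ s_\ell(H)\ \leqslant\ n^5/\ell,$$
whence $\ell\leqslant n^2+n^5\,n!$, contrary to the hypothesis.

\sect{\S7. Proof of Theorem 1.}

\subs{7.1}{Reductions.} Condition (B) is preserved by finite extensions of $k$, so we may
assume (ST). Let $n$ and $S$ be as in (B) and (ST), and let $k^*$ be the field given by
Lemma 1 for $S$ and $d=d(n)$. Let $T$ be the finite set of those $\ell\in L$ which are
$\leqslant c(n)$, or divide $[k^*:k]$, or equal $p_v$ for some $v\in S$, or are
exceptions in Lemma 1\,b).

Let $K_\ell$ be the fixed field of $\ker\rho_\ell$, so that
$\Gal(K_\ell/k)=\rho_\ell(\G_k)$. Let $K'_\ell$ be the extension of $k$ generated by the
$K_p$ with $p\in L$, $p\neq\ell$.

\subs{7.2}{The primes outside $T$.}

\stmt{Lemma 5}{If $\ell\in L-T$, then $k^*K_\ell\cap k^*K'_\ell=k^*$.}

\pf The field $D=k^*K_\ell\cap k^*K'_\ell$ is Galois over $k$. It is unramified at every
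$v\notin S$: indeed, by (ST), this is true of $k^*K_\ell$ if $p_v\neq\ell$, and of
$k^*K'_\ell$ if $p_v=\ell$. Suppose that $D\neq k^*$. Then $D$ contains a finite Galois
extension $E\neq k^*$ of $k^*$ whose group $H$ is simple.

\smallskip
We first show that $|H|$ {\it is prime to} $\ell$. If $H$ is abelian, this is Lemma
1\,b). Suppose it is not. Since $E\subset k^*K_\ell$, the group $H$ is a subquotient of
$\GL_n(\Z_\ell)$. Since $E\subset k^*K'_\ell$, there are primes $p_1,\dots,p_r\neq\ell$ in
$L$ such that $E\subset k^*K_{p_1}\cdots K_{p_r}$. Take $r$ minimal, and put
$F=k^*K_{p_1}\cdots K_{p_{r-1}}$. The field $E\cap F$ is Galois over $k^*$ and distinct
from $E$, so it equals $k^*$. Hence $H\cong\Gal(EF/F)$. This is a quotient of
$\Gal(FK_{p_r}/F)$, which is a closed subgroup of $\Gal(K_{p_r}/k)$. So $H$ is also a
subquotient of $\GL_n(\Z_{p_r})$, and Theorem 4 applies.

\smallskip
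Now let $E'\subset D$ be the Galois closure of $E$ over $k$. It is a compositum of Galois
extensions of $k^*$ of degree $|H|$, and $\ell$ does not divide $[k^*:k]$. So $[E':k]$ is
prime to $\ell$. The field $M=E'\cap K_\ell$ is thus a finite Galois extension of $k$, of
degree prime to $\ell$ and unramified outside $S$. Its inertia groups at $S$ are
$\ell$-groups by (ST), hence trivial. By (B) and Lemma 2, $\Gal(M/k)$ satisfies
(Jor$_{d(n)}$). Lemma 1\,a) then gives $M\subset k^*$.

On the other hand, $k^*\subset E'\subset k^*K_\ell$, and the restriction isomorphism
$\Gal(k^*K_\ell/k^*)\cong\Gal(K_\ell/K_\ell\cap k^*)$ shows that
$E'=k^*(E'\cap K_\ell)=k^*M$. So $E'=k^*$, a contradiction.

\subs{7.3}{End of the proof.} Put $X=\rho(\G_{k^*})$ and $X_\ell=\rho_\ell(\G_{k^*})$, so
that $X$ is a closed subgroup of $\prod_{\ell\in L}X_\ell$. For $\ell\notin T$, Lemma 5
says that $\Gal(\kbar/k^*K'_\ell)$ maps onto $\Gal(k^*K_\ell/k^*)=X_\ell$. As this subgroup
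of $\G_{k^*}$ is killed by every $\rho_p$ with $p\neq\ell$, the group $X$ contains the
factor $X_\ell$. Being closed, it contains $\prod_{\ell\notin T}X_\ell$. Hence
$$X=Y\times\prod_{\ell\notin T}X_\ell,\qquad
\text{with } Y \text{ closed in } \prod_{\ell\in T}X_\ell .$$

By (B), each $X_\ell$ has an open pro-$\ell$ subgroup $P_\ell$. Since $T$ is finite,
$Y'=Y\cap\prod_{\ell\in T}P_\ell$ is open in $Y$. The $P_\ell$ belong to distinct primes,
so the Chinese remainder theorem shows that each component of an element of $Y'$ is a
limit of powers of that element. Therefore $Y'$ is the product of its projections
$Y'_\ell$.

The inverse image in $\G_{k^*}$ of $Y'\times\prod_{\ell\notin T}X_\ell$ is open, so it is
$\G_{k'}$ for a finite extension $k'$ of $k$. We have
$$\rho(\G_{k'})=\prod_{\ell\in T}Y'_\ell\times\prod_{\ell\notin T}X_\ell
=\prod_{\ell\in L}\rho_\ell(\G_{k'}),$$
and Theorem 1 is proved.

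\smallskip
\n{\it Remark.} The factors of this product generate a dense subgroup, and the factor of
index $\ell$ fixes $K'_\ell$. Hence $\bigcap_\ell K'_\ell$ is contained in $k'$ (for $L$
nonempty), and is finite over $k$. This is the second form of Serre's theorem
[Se 13, th.~1$'$].

\bigskip
\begin{center}{\bf References}\end{center}

[Ar 55] E. Artin, {\it The orders of the classical simple groups}, Comm. Pure Appl.
Math. {\bf 8} (1955), 455--472.

[BGP 18] G. B\"ockle, W. Gajda \& S. Petersen, {\it Independence of $\ell$-adic
representations of geometric Galois groups}, J. reine angew. Math. {\bf 736} (2018),
69--93; arXiv:1302.6597.

[CR 62] C.W. Curtis \& I. Reiner, {\it Representation Theory of Finite Groups and
Associative Algebras}, Interscience, New York, 1962.

[CT 19] A. Cadoret \& A. Tamagawa, {\it On the geometric image of $\F_\ell$-linear
representations of \'etale fundamental groups}, Int. Math. Res. Not. (2019).

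[GL 01] R.M. Guralnick \& F. L\"ubeck, {\it On $p$-singular elements in Chevalley
groups in characteristic $p$}, in {\it Groups and Computation III}, de Gruyter, 2001,
169--182.

[GP 13] W. Gajda \& S. Petersen, {\it Independence of $\ell$-adic Galois
representations over function fields}, Compositio Math. {\bf 149} (2013), 1091--1107;
arXiv:1103.2893.

[Hu 72] J.E. Humphreys, {\it Introduction to Lie Algebras and Representation Theory},
Springer-Verlag, 1972.

[IKS 95] I.M. Isaacs, W.M. Kantor \& N. Spaltenstein, {\it On the probability that a
group element is $p$-singular}, J. Algebra {\bf 176} (1995), 139--181.

[Jo 78] C. Jordan, {\it M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a
int\'egrale alg\'ebrique}, J. reine angew. Math. {\bf 84} (1878), 89--215.

[KLST 90] W. Kimmerle, R. Lyons, R. Sandling \& D.N. Teague, {\it Composition factors
from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math.
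Soc. {\bf 60} (1990), 89--122.

[LP 11] M.J. Larsen \& R. Pink, {\it Finite subgroups of algebraic groups}, J. Amer.
Math. Soc. {\bf 24} (2011), 1105--1158.

[Ne 99] J. Neukirch, {\it Algebraic Number Theory}, Springer-Verlag, 1999.

[No 87] M.V. Nori, {\it On subgroups of $\GL_n(\F_p)$}, Invent. math. {\bf 88} (1987),
257--275.

[Pe 16] S. Petersen, {\it Group theoretical independence of $\ell$-adic Galois
representations}, Acta Arith. {\bf 176} (2016); arXiv:1701.04757.

[RZ 10] L. Ribes \& P. Zalesskii, {\it Profinite Groups}, second edition,
Springer-Verlag, 2010.

[Se 13] J-P. Serre, {\it Un crit\`ere d'ind\'ependance pour une famille de
repr\'esentations $\ell$-adiques}, Comment. Math. Helv. {\bf 88} (2013), 541--554;
arXiv:1006.2442.

\end{document}
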